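\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}{Definition}[theorem]
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\ep}{\varepsilon}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\fc}{{\mathfrak c}}
\newcommand{\fm}{{\mathfrak m}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\EP}{EP}

\begin{document}

\title{Dimensions of the Spaces of Symplectic Newforms on $GL_{2n}$}
\author{Claude}
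\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Atkin--Lehner theory determines the number $g_0^+(N,k)$ of newforms of even weight $k$ on $\Gamma_0(N)$ through a recursion over the divisors of $N$. G.~Martin \cite{Ma} solved this recursion, obtaining
\begin{equation}
g_0^+(N,k)=\tfrac{k-1}{12}Ns_0^+(N)-\tfrac12\nu_\infty^+(N)+c_2(k)\nu_2^+(N)+c_3(k)\nu_3^+(N)+\delta\big(\tfrac k2\big)\mu(N),
\label{martin}
\end{equation}
a linear combination of five explicit multiplicative functions of $N$. (The case $k=2$ is also due to Halberstadt and Kraus \cite{HK}.) Within $GL_2$ the formula has since been refined to account for characters \cite{Ro}, root numbers \cite{KMa}, and prescribed supercuspidal components \cite{KM}. In higher rank, the exact formulas closest to \eqref{martin} restrict the level: Chenevier and Renard \cite{CR} and Ta\"\i bi \cite{Tai} treat level one, and Ibukiyama and Kitayama \cite{IK} treat squarefree levels in rank two. For general level and rank, Dalal and Gerbelli-Gauthier \cite{DG} obtain asymptotics as the weight grows.

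In this paper we extend Martin's theorem to $GL_{2n}$, for every $n$ and every level. We also determine exactly the weights for which such an extension exists.

A \emph{weight} of rank $n$ is a tuple $w$ of odd integers $w_1>\dots>w_n>0$. Let $g(N;w)$ be the number of unitary cuspidal automorphic representations $\Pi$ of $GL_{2n}(\A_\Q)$ that have conductor $N$ and infinitesimal character $\{\pm w_i/2\}$ and are symplectic, meaning that $L(s,\Pi,\wedge^2)$ has a pole at $s=1$. Thus $g(N;k-1)=g_0^+(N,k)$. The finite-dimensional representation $V_w$ of $SO_{2n+1}$ with this infinitesimal character has dimension
\[
\dim V_w=\prod_i\frac{w_i}{2i-1}\prod_{i<j}\frac{w_i^2-w_j^2}{(2j-1)^2-(2i-1)^2}.
\]
We put $A_n=2^{1-n}|\zeta(-1)\zeta(-3)\cdots\zeta(1-2n)|$, and we call a prime \emph{small} if it is at most $2n+1$.

\begin{theorem}
For each $n\ge1$ there is a finite set $D_n$ of products of small primes with the following property. For every weight $w$ of rank $n$ with $w_n>1$, there are rational numbers $c_{h,d}(w)$ such that
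\[
g(N;w)=A_n\dim V_w\cdot h_n(N)+\sum_{h\in\cF_n}\ \sum_{\substack{d\in D_n\\ d\mid N}}c_{h,d}(w)\,h(N/d)
\]
for all $N\ge1$. Here the multiplicative function $h_n$ and the finite set $\cF_n$ of multiplicative functions are given in Definitions \ref{alphadef}--\ref{Fdef}. In the range where every $w_i-w_{i+1}$ is at least $4$, the $c_{h,d}$ can be taken to be quasi-polynomials in $w$.
\label{main}
\end{theorem}

Throughout, $p$ is a prime and $*$ is Dirichlet convolution. The following functions are multiplicative, and we specify them at $p^a$ with $a\ge1$.

\begin{definition}
For $r\ge0$ and a real primitive character $\chi$, possibly trivial, let
$\alpha_{r,\chi}(p^a)=(\chi(p)p^r)^a-(\chi(p)p^r)^{a-1}$, where $0^0=1$. Its Dirichlet series is $L(s-r,\chi)/\zeta(s)$. We assign it the degree $\max\{r,1\}$.
\label{alphadef}
\end{definition}

\begin{definition}
The functions $\beta_0,\beta_1,\beta_2,\mu_n$ vanish at $p^a$ for odd $a$, while
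\[
\beta_0(p^{2a})=1,\qquad \beta_i(p^{2a})=p^{ia}(1-p^{-i})\quad(i=1,2),\qquad \mu_n(p^{2a})=(-1)^a\tbinom na.
\]
Their Dirichlet series are $\zeta(2s)$, $\zeta(2s-i)/\zeta(2s)$, and $\zeta(2s)^{-n}$. We assign $\beta_1$ the degree $1$, and $\beta_0$ and $\beta_2$ the degree $2$.
\end{definition}

\begin{definition}
We set $h_n=\mu_n*\alpha_{n,1}$. The set $\cF_n$ consists of the functions $\mu_n*u_1*\dots*u_j$ with $j\ge0$, where the degrees of the $u_i$ sum to at most $n$, and each $u_i$ is $\beta_0$, $\beta_1$, $\beta_2$, or an $\alpha_{r,\chi}$ with $r<n$ and $\chi$ ramified only at small primes.
\label{Fdef}
\end{definition}

When $n=1$, the functions $h_1$, $\mu_1*\beta_1$, $\mu_1*\alpha_{0,\chi_{-4}}$, and $\mu_1*\alpha_{0,\chi_{-3}}$ are the first four functions in \eqref{martin}, and $A_1\dim V_{k-1}=\frac{k-1}{12}$. For general $n$ we evaluate only the leading coefficient in closed form. The proof expresses the others through finitely many data that do not involve $N$, chiefly Euler characteristics of centralizers of torsion elements. Already at $N=1$, the known evaluations of such data in higher rank are machine computations \cite{CR,Tai}.

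The hypothesis on $w_n$ is sharp in every rank above one.

\begin{theorem}
Let $w$ be a weight of rank $n$. Then $g(N;w)$ is a finite linear combination of multiplicative functions of $N$ if and only if $n=1$ or $w_n>1$.
\label{iff}
\end{theorem}

Theorem \ref{main} also extends Martin's result that $g_0^+(N,k)$ has average order $45(k-1)N/\pi^6$.

\begin{cor}
Let $n\ge2$ and $w_n>1$. Then $g(N;w)=A_n\dim V_w\cdot h_n(N)+O_{w,\ep}(N^{n-1+\ep})$, and $g(N;w)$ has average order $A_n\dim V_w\cdot N^n/\big(\zeta(n+1)\zeta(2n+2)^n\big)$.
\label{average}
\end{cor}

As in \cite{CR,Tai}, we count forms on $SO_{2n+1}$ and remove the endoscopic contributions by induction, using Arthur's classification \cite{Ar2}. We take the theorems of \cite{Ar2} as stated there; for their dependence on the twisted weighted fundamental lemma, see \cite{DG}. To control the dependence on $N$, we use the classical device of regarding $N$ as the norm of a vector in a fixed unimodular lattice. This device serves both locally and globally.

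Section \ref{local} constructs a test function that detects the conductor, and Section \ref{packets} evaluates it on nontempered packets. In Section \ref{euler} we compute the geometric side of the trace formula. Theorems \ref{main} and \ref{iff} are proved in Sections \ref{mainproof} and \ref{converse}, and Corollary \ref{average} in Section \ref{averagesection}.

\section{Notation and local newforms}
\label{local}

Let $V^+$ have the basis $e_i,e_i'$ $(1\le i\le n+1)$ and the quadratic form $Q(\sum x_ie_i+y_ie_i')=\sum x_iy_i$, with $(x,y)=Q(x+y)-Q(x)-Q(y)$. Put $z=e_{n+1}+e_{n+1}'$ and $V=z^\perp$. The stabilizer of $z$ in $SO(V^+)$ is the split group $G=SO(V)$, and it commutes with the reflection $\rho$ in $z$. The lattice
\[
\Lambda_N=\textstyle\bigoplus_i\big(\Z N^{-1}e_i\oplus\Z e_i'\big)
\]
is even unimodular for $NQ$ and contains $z$ as a primitive vector of norm $N$. Its stabilizer in $G(\A_f)$ is the paramodular group $K(N)$.

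In this section and the next we work over $\Q_p$, and $K_m$ is the component at $p$ of $K(p^m)$. The group $G$ is transitive on the lattices that are even unimodular for $p^mQ$ and contain $z$ primitively, because $z$ lies in a hyperbolic plane of any such lattice.

Each tempered $L$-packet of $G$ has exactly one generic member. That member corresponds to the trivial character of the component group, and its Rankin--Selberg gamma factors are those of the parameter \cite{Ar2,JS}. We write $c(\cdot)$ for conductor exponents. For $\pi$ of finite length, set
\[
\ell(\pi)=(1-t)^2(1-t^2)^{n-1}\sum_{m\ge0}\dim\pi^{K_m}\,t^m.
\]
For $n=0$ we put $\ell=1$.

\begin{prop}
Let $\pi$ be irreducible and tempered, with parameter $\varphi$. Then $\ell(\pi)=t^{c(\varphi)}$ if $\pi$ is generic, and $\ell(\pi)=0$ otherwise.
\label{newform}
\end{prop}

This is due to Casselman \cite{Cas} for $n=1$ and to Roberts and Schmidt \cite{RS} for $n=2$. In general it is predicted by Gross \cite{Gr} and by Tsai \cite{Ts}, whose thesis concerns the supercuspidal case. Cheng has proved uniqueness of newforms and reduced their existence to that case; see \cite{Ch2}. Since we need the full statement, we give a proof, assuming $n\ge2$. Converting fixed vectors into symmetric polynomials is the method of \cite{JPSS,Ts,Ch1}. We apply it to the zeta integral for $G\times GL_{n+1}$, in order to treat all levels at once.

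Let $E=\langle e_1,\dots,e_{n+1}\rangle$. Its stabilizer $P$ in $G$ is the Siegel parabolic, and $P$ acts on $E$ through the mirabolic subgroup of $GL_{n+1}$. The preimage $U$ of the upper unitriangular group is a maximal unipotent subgroup of $G$. Let $\vartheta$ denote the standard unramified generic character of either unipotent group, and let $W_v$ be the $\vartheta$-Whittaker function of a vector $v$. By the theory of the mirabolic group \cite{BZ}, when $\pi$ is generic,
\begin{equation}
\text{the }W_v|_P\text{ include all smooth $\vartheta$-equivariant functions of compact support modulo }U.
\label{kirillov}
\end{equation}
For $a\in\Z^n$, let $p^a\in G$ be the torus element with $e_i\mapsto p^{a_i}e_i$ for $i\le n$. The next argument goes back to Gan and Savin \cite{GS}; see also \cite{AOY}.

\begin{lemma}
If $\pi$ is irreducible and tempered and $0\ne v\in\pi^{K_m}$, then $\pi$ is generic and $W_v(p^a)\ne0$ for some $a_1\ge\dots\ge a_n\ge0$.
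\label{injective}
\end{lemma}

\begin{proof}
Let $G^-$ be the special orthogonal group of $\langle e_i,e_i':i\le n\rangle$. Then $K_m\cap G^-$ is hyperspecial. If $\sigma$ is a unitary unramified principal series of $G^-$ with spherical vector $u_0$, the integral
\[
\int_{G^-}\langle\pi(h)v',v\rangle\langle\sigma(h)u,u_0\rangle\,dh
\]
converges absolutely \cite[Proposition 1.1]{II} and defines an invariant form on $\pi\otimes\sigma$. Its value at $v\otimes u_0$, integrated against Plancherel measure, is $\langle v,v\rangle$. Hence this value is nonzero for some irreducible $\sigma$.

Let $\pi_0$ be the generic member of the packet of $\pi$. Realize $\sigma$ by induction from the $\vartheta^{-1}$-Whittaker model of a tempered representation of $GL_n$. The integral $\int_{(U\cap G^-)\backslash G^-}W(h)u(h)\,dh$ converges, since on the torus the integrand is supported in a translate of the dominant cone and is bounded there by $p^{-\sum a_i/2}$ times a polynomial in $a$. It is a nonzero invariant form on $\pi_0\otimes\sigma$: use \eqref{kirillov}, and take $u$ with small support modulo the Siegel parabolic.

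By Waldspurger's theorem \cite{Wa}, the dimensions of $\Hom_{G^-}(\pi'\otimes\sigma,\C)$ sum to at most $1$ as $\pi'$ runs over a tempered packet. So $\pi=\pi_0$, and the second integral is nonzero at $v\otimes u_0$. The Iwasawa decomposition of $G^-$ now gives $W_v(p^a)\ne0$ for some $a$. Since $U\cap K_m$ maps onto the integral unitriangular group, $a$ is dominant.
\end{proof}

\begin{proof}[Proof of Proposition \ref{newform}]
By Lemma \ref{injective} we may assume that $\pi$ is generic. Put $c=c(\varphi)$.

\smallskip\noindent\emph{Step 1: a Hecke module.}
Let $\cX$ be the set of homothety classes of lattices in $V^+$ that are even unimodular for some multiple of $Q$. Represent each class by the lattice in which $z$ is primitive. That lattice is unimodular for $p^mQ$ for a unique $m\ge0$, its \emph{level}, and the levels classify the $G$-orbits. The adjoint group $G^+=PGSO(V^+)$ is transitive on $\cX$ with hyperspecial stabilizers. Its spherical Hecke algebra $\cH$ therefore acts on the coinvariants
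\[
\Omega=(\pi\otimes C_c(\cX))_G=\bigoplus_{m\ge0}\pi^{K_m}.
\]
The reflection $\rho$ acts on $\Omega$, preserving levels, and is semilinear for the diagram automorphism of $\cH$.

The Satake isomorphism identifies $\cH$ with the representation ring of $\mathit{Spin}_{2n+2}(\C)$, a polynomial ring. Write points of the maximal torus as $X=(X_1,\dots,X_{n+1};\Delta)$ with $\Delta^2=\prod X_i$. If $\sigma_i$ are the elementary symmetric functions of the $X_j$, then $\cS=\C[\sigma_1,\dots,\sigma_n,\Delta^{\pm1}]$ is a finite extension of $\cH$. We call the region $|X_i|\le1$ the polydisc.

\smallskip\noindent\emph{Step 2: the zeta integral.}
For $\Lambda$ of level $m$, write $p^m(\Lambda\cap E)=u\,\mathrm{diag}(p^{a_1},\dots,p^{a_{n+1}})\Z_p^{n+1}$ with $u$ unitriangular. Pairing with $z$ shows that $a_{n+1}\ge0$. Define
\[
J_X(\Lambda)=\vartheta(u)^{-1}\,p^{-\sum_i(n+1-i)(a_i-m/2)}\,\Delta^{-m}s_a(X_1,\dots,X_{n+1}),
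\]
where $s_a$ is the Schur polynomial, taken to be $0$ unless $a$ is nonincreasing. By Shintani's formula, $J_X$ is the spherical vector of the representation $I(X)$ of $G^+$ induced from the Whittaker model of the unramified principal series $\tau_X$ of $GL(E)$. In particular it is a Hecke eigenfunction. Hence
\[
\Psi(v\otimes\Lambda;X)=\int_{U\backslash G}W_v(h)J_X(h\Lambda)\,dh
\]
is $\cH$-linear on $\Omega$. In the polydisc this integral converges, for every element of $I(X)$ in place of $J_X$, by the same bound as in Lemma \ref{injective}. It has two further properties.

(i) \emph{At each point $X$ of the torus in the polydisc, $\Psi(\cdot\,;X)\ne0$.} The group $G$ is transitive on the $G^+$-orbit of $E$. Thus \eqref{kirillov} and a section of small support show that the integral is nonzero on $\pi\otimes I(X)$. After ordering the $X_i$, the representation $I(X)$ is a quotient of an unramified principal series with dominant exponent. For a split adjoint group, such a principal series is generated by its spherical vector \cite{Kato}. So the translates of $J_X$ span $I(X)$, and (i) follows.

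(ii) \emph{If the highest nonzero component $v$ of $\omega\in\Omega$ has level $m$, then $\Delta^m\Psi(\omega;X)$ is a power series in $\sigma_1,\dots,\sigma_n,\Delta$ that is not divisible by $\Delta$.} It is a power series because $a_{n+1}\ge0$. Setting $X_{n+1}=\Delta=0$ leaves only the lattices of level $m$ with $a_{n+1}=0$. Such a lattice contains $x\in E$ with $p^m(x,z)=1$. Split off the hyperbolic plane $\langle x,z\rangle$, and extend a basis of $\Lambda\cap E\cap V$ adapted to the standard flag to a hyperbolic basis of the complement. This shows that $\Lambda\in Up^a\Lambda_{p^m}$ for some $a\in\Z^n$. The specialization is therefore $\sum_a\kappa_aW_v(p^a)s_a(X_1,\dots,X_n)$ with all $\kappa_a>0$, and this is nonzero by Lemma \ref{injective}.

\smallskip\noindent\emph{Step 3: the functional equation.}
Our $\Psi$ is the Rankin--Selberg integral for $SO_{2n+1}\times GL_{n+1}$. Its functional equation \cite{So,Kap} says that applying the normalized intertwining operator to the section multiplies the integral by
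\[
\gamma(\tfrac12,\pi\times\tau_X)=\pm\Delta^{2c}\prod_i\frac{P_\varphi(X_i)}{P_\varphi(X_i^{-1})},\qquad\text{where }P_\varphi(p^{-s})=L(s+\tfrac12,\varphi)^{-1}.
\]
By the Gindikin--Karpelevich formula, that operator takes $J_X$ to $R(X)R(X^{-1})^{-1}J_{X^{-1}}\circ\rho^{n+1}$, where $R(X)=\prod_{i<j}(1-X_iX_j/p)$. Depending on the choice of coordinates, both statements hold up to a constant and a power of $\Delta$ independent of $\pi$. Hence $\Xi(\omega;X)=\Psi(\omega;X)R(X)^{-1}\prod_iP_\varphi(X_i)$ satisfies
\begin{equation}
\Xi(\rho^{n+1}\omega;X^{-1})=\kappa\,\Delta^{2c+d_0}\,\Xi(\omega;X),
\label{FE}
\end{equation}
where $\kappa\ne0$ and $d_0$ is independent of $\pi$. This is an identity of rational functions of $y$ along each curve $X(y)=(y^2X_1,\dots,y^2X_{n+1};y^{n+1}\Delta)$ with $X$ unitary.

Neither $R(X)$ nor $P_\varphi(X_i)$ vanishes in the polydisc, so (i) and (ii) hold for $\Xi$. Along each curve, $\Xi(\omega)$ has no pole with $0<|y|\le1$, and by \eqref{FE} it has none with $1\le|y|<\infty$. Its pole orders at $0$ and $\infty$ are bounded independently of the curve. Therefore $\Xi(\omega)\in\cS$. By (ii), the $\cH$-linear map $\Xi\colon\Omega\to\cS$ is injective, and the highest level occurring in $\omega$ is the order of the pole of $\Xi(\omega)$ along $\Delta=0$.

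\smallskip\noindent\emph{Step 4: $\Omega$ is free of rank one.}
We now know that $\Omega$ is nonzero, finitely generated, and torsion-free over $\cH$. At a generic $X$, the fiber of $C_c(\cX)$ is an unramified principal series $\sigma_X$ \cite{Kato}, and it is irreducible under $SO(V^+)$. The fiber of $\Omega$ is dual to $\Hom_G(\pi\otimes\sigma_X,\C)$, which has dimension at most $1$ \cite{Wa}. So $\Omega$ is isomorphic to an ideal $I\subseteq\cH$ whose zero set $Z$ has codimension at least $2$. The map $\Xi$ becomes multiplication by a rational function $\xi$, and $\xi\in\cS$ because $\cS$ is normal.

By (i), neither $Z$ nor the zero set of $\xi$ meets the polydisc. Now $Z$ is the locus where $\Omega$ is not locally free, so it is stable under the diagram automorphism. That automorphism and the Weyl group together move every point into the polydisc. Hence $Z$ is empty and $\Omega=\cH\omega_0$, with $\Xi(\omega_0)=\xi$ and $\rho\omega_0=\pm\omega_0$.

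By \eqref{FE}, the Laurent polynomial $\xi(X(y))$ has no zero in $\C^\times$, so it is a monomial. By continuity its exponent is the same on every curve. Thus $\xi$ is homogeneous, so it has no zero on the torus, and it is a constant multiple of some $\Delta^{-m_0}$. Here $m_0$ is the least level with $\pi^{K_{m_0}}\ne0$, and \eqref{FE} gives $2m_0=2c+d_0$. Taking $\pi$ unramified shows that $d_0=0$. So $m_0=c$ for every $\pi$.

\smallskip\noindent\emph{Step 5: counting.}
The character of $\mathit{Spin}_{2n+2}$ with highest weight $\lambda$ has a pole of order $2\lambda_1$ along $\Delta=0$. Its coefficient of $X_{n+1}^{-\lambda_1}$ is the character of $\mathit{Spin}_{2n}$ with highest weight $(\lambda_2,\dots,\lambda_n,-\lambda_{n+1})$, and for fixed $\lambda_1$ these are linearly independent. Therefore
\[
\sum_m\dim\pi^{K_m}t^m=t^c\sum_\lambda t^{2\lambda_1}=\frac{t^c}{(1-t)^2(1-t^2)^{n-1}},
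\]
since two fundamental weights have $\lambda_1=\frac12$ and the other $n-1$ have $\lambda_1=1$.
\end{proof}

Dimensions of fixed spaces in an induced representation do not change under unramified twists of the inducing data. It follows that, for $\sigma$ tempered and $\tau_i$ essentially tempered,
\begin{equation}
\ell(\tau_1\times\dots\times\tau_j\rtimes\sigma)=t^{2\sum c(\tau_i)}\,\ell(\sigma).
\label{induced}
\end{equation}

\section{Nontempered packets}
\label{packets}

Let $\psi=\varphi\oplus\bigoplus_j\varphi_j\boxtimes S_{d_j}$ be a local Arthur parameter of $G$. Here $\varphi$ and the $\varphi_j$ are tempered, $d_j\ge2$, and $S_d$ is the $d$-dimensional representation of Arthur's $SL_2$. Let $s_\psi$ be the image of $-1\in SL_2$. Each member $\pi$ of the packet carries a character $\langle\cdot,\pi\rangle$ of the component group $S_\psi$.

\begin{lemma}
Let $\pi$ run over the packet of $\psi$.
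\begin{enumerate}
\item[(a)] If some $\varphi_j$ is ramified, then $\ell(\pi)=0$ for every $\pi$.
\item[(b)] Otherwise $\sum_\pi\dim\pi^{K_m}$ is $0$ for $m<c(\varphi)$. It is $1$ for $m=c(\varphi)$, and the member concerned has $\langle s_\psi,\pi\rangle=1$. For $m\le1$ the sum is bounded in terms of $n$.
\item[(c)] If $\psi=\varphi\oplus\bigoplus_i(\chi_i\oplus\chi_i^{-1})\boxtimes S_{d_i}$ with unramified characters $\chi_i$, then
\[
\textstyle\sum_\pi\ell(\pi)=t^{c(\varphi)}\prod_i(1-t^2)^{d_i-1},
\]
and only members whose character is trivial on $S_\varphi$ contribute.
\end{enumerate}
\label{Apacket}
\end{lemma}

\begin{proof}
Let $\Gamma_m\subseteq GL_k(\Z_p)$ consist of the matrices with last row congruent to $(0,\dots,0,1)$ modulo $p^m$, and put $D(\Pi)=\sum_m\dim\Pi^{\Gamma_m}t^m$. For generic $\Pi$ we have $D(\Pi)=t^{c(\Pi)}(1-t)^{-k}$ by \cite{JPSS,Re}. The same formula then holds for standard modules, so $D$ is multiplicative under parabolic induction.

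By Tadi\'c's formula \cite{Tad}, the Speh representation built from $d\ge2$ segments of length $a$ on a supercuspidal $\tau$ is a $d\times d$ determinant. Its $(i,j)$ entry is a segment of length $a+j-i$, interpreted as $1$ for length zero and as $0$ for negative length. The value of $D$ on a segment of length $b$ is a geometric progression in $b\ge1$, and even in $b\ge0$ unless $\tau$ is an unramified character. After applying $D$, the first two rows are therefore proportional, unless $a=1$ and $\tau$ is an unramified character. So $D$ vanishes on these Speh representations, with the exception of unramified characters, where it is $(1-t)^{-1}$.

Next let $k=2n+1$, and let $\Pi$ be tempered and self-dual with trivial central character. The $GL_k\times GL_{k-1}$ zeta integral identifies $\Pi^{\Gamma_m}$ with the symmetric polynomials in $k-1$ variables of degree at most $m-c(\Pi)$ in each \cite{JPSS,Re}. Consider the involution
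\[
\theta_mW(h)=W\big(J\,{}^th^{-1}\mathrm{diag}(p^m,\dots,p^m,1)\big)
\]
of $\Pi^{\Gamma_m}$, where $J$ is antidiagonal with alternating signs. It is the Whittaker-normalized action of an element of the twisted group. By the functional equation it acts on polynomials by
\[
F(X)\longmapsto\ep(\tfrac12,\Pi)^{k-1}\big(\textstyle\prod X_i\big)^{m-c(\Pi)}F(X^{-1}).
\]
As $k$ is odd, the root number disappears; this observation is from \cite{AOY,DG}. Hence $\sum_m\tr\theta_m\,t^m=t^{c(\Pi)}B(t)$ for a fixed series $B$ with $B(0)=1$. By analytic continuation this also holds for self-dual standard modules with trivial central character.

The stable character of $\psi$ is a finite sum $\sum_{\varphi'}n(\psi,\varphi')\Theta_{\varphi'}$ of stable standard characters \cite[Section 2.2]{Ar2}. Put $F(\psi)=\sum n(\psi,\varphi')t^{c(\varphi')}$. Regard $G=SO_{2n+1}\times Sp_0$ as a twisted endoscopic group of $GL_{2n+1}$. By \cite[Theorem 2.2.1(a)]{Ar2}, the stable character of $\psi$ transfers to the twisted character of the representation $\Pi$ with parameter $\psi\oplus1$, and $\Theta_{\varphi'}$ transfers to that of the standard module of $\varphi'\oplus1$. Thus
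\[
B(t)F(\psi)=\sum_m\tr(\theta_m\mid\Pi^{\Gamma_m})\,t^m .
\]
In case (a) we have $D(\Pi)=0$, so $F(\psi)=0$. In case (b), the series $D$ begins with $t^{c(\varphi)}$ both for $\Pi$ and for its standard module, from which $\Pi$ inherits its twisted action. So $F(\psi)=t^{c(\varphi)}+\cdots$. The coefficients of $1$ and $t$ in $F(\psi)$ are bounded because those in $D(\Pi)$ are.

The endoscopic identity \cite[Theorem 2.2.1(b)]{Ar2} says that, if an involution $s$ splits $\psi$ as $\psi_+\oplus\psi_-$, then $\sum_\pi\langle ss_\psi,\pi\rangle\pi$ is the transfer of the product of the stable characters of $\psi_\pm$. For tempered parameters, Proposition \ref{newform} shows that $\ell$ takes the value $t^{c(\varphi_+)+c(\varphi_-)}$ on the transfer of $\Theta_{\varphi_+}\otimes\Theta_{\varphi_-}$. By analytic continuation this holds for all standard characters. Consequently
\[
\sum_\pi\langle ss_\psi,\pi\rangle\,\ell(\pi)=F(\psi_+)F(\psi_-).
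\]
Taking $s=s_\psi$ and $s=1$ proves (a) and (b), since dimensions are nonnegative.

In (c), the packet consists of the constituents of the representations $(\chi_1\circ\det)\times\dots\rtimes\sigma$ with $\sigma$ in the packet of $\varphi$, and their characters extend that of $\sigma$ \cite[Proposition 2.4.3]{Ar2}. The character $\chi\circ\det$ of $GL_d$ is the sum, over compositions of $d$ into $j$ parts, of $(-1)^{d-j}$ times a product of twisted Steinberg representations of total conductor $d-j$. Now (c) follows from \eqref{induced} and the identity $\sum_j\binom{d-1}{j-1}(-t^2)^{d-j}=(1-t^2)^{d-1}$.
\end{proof}

\section{Euler characteristics}
\label{euler}

We return to $\Q$. Let $K_\infty$ be a maximal compact subgroup of $G(\R)$, and let $\EP(\pi_\infty)$ be the Euler characteristic of $H^*(\mathfrak g,K_\infty;\pi_\infty\otimes V_w)$. It vanishes on properly induced representations. On each of the $\binom n{\lfloor n/2\rfloor}$ discrete series with the infinitesimal character of $V_w$, it equals $(-1)^{n(n+1)/2}$. Let $B_n\ne0$ be the sum of these values. For $f\in C_c^\infty(G(\A_f))$ put
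\[
\cL(f;w)=\sum_\pi m_{\rm disc}(\pi)\EP(\pi_\infty)\tr\pi_f(f).
\]
Let $e_K$ denote the idempotent of a compact open subgroup $K$, and define $f_N$ by
\[
\sum_Nf_NN^{-s}=\zeta(s)^{-2}\zeta(2s)^{1-n}\sum_Ne_{K(N)}N^{-s}.
\]
Then $\sum_N\tr\pi_f(f_N)N^{-s}=\prod_p\ell(\pi_p)|_{t=p^{-s}}$.

\begin{prop}
There is a finite set $D_n'$ of products of small primes such that, for every weight $w$ of rank $n$, the function
$\cL(f_N;w)-B_nA_n\dim V_w\cdot h_n(N)$
is a linear combination of the $h(N/d)$ with $h\in\cF_n$ and $d\in D_n'$. Here $h(N/d)=0$ if $d\nmid N$. The coefficients can be taken quasi-polynomial in $w$.
\label{geometric}
\end{prop}

We use Arthur's Lefschetz formula \cite[Theorem 6.1]{Ar1}, in the form
\begin{equation}
\cL(f;w)=\sum_M\sum_\fc\Phi_M(\fc,w)\,T_\fc(f_M).
\label{lefschetz}
\end{equation}
Here $M\cong GL_1^a\times GL_2^b\times SO_{2n_0+1}$ with $a+2b+n_0=n$, the function $f_M$ is the constant term of $f$, and $\fc$ runs over geometric semisimple classes of $M$.

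Up to a constant depending on $M$, the factor $\Phi_M$ is the continuous extension to the elliptic torus of $M(\R)$ of the normalized stable discrete series character. In particular $\Phi_G(\fc,w)=\tr(\fc\mid V_w)$. For torsion $\fc$, the character formula in \cite[Section 4]{Ar1} and l'H\^opital's rule show that $\Phi_M(\fc,w)$ is quasi-polynomial in $w$.

The distribution $T_\fc$ is a sum of orbital integrals over the rational classes in $\fc$ that are elliptic in $M(\R)$, and it factors over the factors of $M$. By Harder's Gauss--Bonnet theorem \cite{Ha}, it has the following meaning. If $u$ normalizes $K$, then $T_\fc(ue_K)$ counts the $M(\Q)$-classes of pairs $(x,\gamma)$ with $x\in M(\A_f)/K$, with $\gamma\in\fc$ rational and elliptic, and with $\gamma x=xu$. Each class is weighted by the rational Euler characteristic of its stabilizer. We call such a weighted count a \emph{mass}.

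For a genus $\cG$ of even lattices, let $\fm_\cG(N)$ be the mass of the pairs $(L,v)$ with $L\in\cG$ and $v\in L$ of norm $N$. Let $\fm_\cG^*(N)$ be the mass of those with $v$ primitive, so that $\fm_\cG=\beta_0*\fm_\cG^*$. For use in Section \ref{converse}, choose $u_N\in G(\A_f)$ with $u_N\Lambda_N=\rho\Lambda_N$. Then $u_N$ normalizes $K(N)$ and $u_N^2\in K(N)$.

\begin{lemma}
For $M=G$, each of $T_\fc(e_{K(N)})$ and $T_\fc(u_Ne_{K(N)})$ is a finite linear combination of functions $\fm_\cG^*(N)$, with coefficients independent of $N$ and with $\det\cG$ divisible only by small primes. Only finitely many $\fc$ occur. In the first case $\cG$ has even rank $2r+2$, where $r<n$ unless $\fc=1$. In the second case its rank is odd and at most $2n+1$.
\label{glue}
\end{lemma}

\begin{proof}
Put $\delta=\gamma$ in the first case and $\delta=-\rho\gamma$ in the second. By Witt's theorem, the pairs $(x,\gamma)$ correspond to oriented triples $(\Lambda,\delta,v)$. Here $\Lambda$ is even unimodular of signature $(n+1,n+1)$, the isometry $\delta$ has finite order and determinant $1$ or $-1$ respectively, and $v$ is a primitive fixed vector of norm $N$. Forgetting the orientation only halves the mass. There are finitely many pairs $(\Lambda,\delta)$.

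Let $L=\Lambda^\delta$, with orthogonal complement $L'$. The claims about ranks follow from the value of $\det\delta$. The discriminant group of $L$ is killed by the order of $\delta$, and a prime $p$ dividing that order satisfies $p-1\le2n$.

A triple is the same as a pair $(L,v)$, a pair $(L',\delta)$ of complementary signature with $\delta$ fixing no nonzero vector and acting trivially on the discriminant group, and an anti-isometry between the two discriminant forms. The triples arising from two given pairs have total mass equal to the product of the Euler characteristics of the two automorphism groups, times the number of anti-isometries. That number depends on $L$ only through its genus. Finally, $\gamma$ is elliptic exactly when both entries of the signature of its $(-1)$-eigenspace on $V$ are even. This condition, like the class $\fc$, depends only on $(L',\delta)$. Summing over $(L,v)$ in each genus proves the lemma.
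\end{proof}

Siegel's mass formula \cite{Si,We} states that, for a genus of rank $k\ge3$,
\begin{equation}
\fm_\cG(N)=C_\cG\,N^{k/2-1}\prod_p\delta_p(N),
\label{siegel}
\end{equation}
where $\delta_p(N)$ is the local density. (For $k=3$ we use it only when $v^\perp$ is definite.)

\begin{lemma}
Let $\cG$ have rank $2r+2$ and discriminant character $\chi$. Then $\sum\fm_\cG(N)N^{-s}$ is a sum of terms $P(s)L(s-r,\chi_1)L(s,\chi\chi_1)$. Here $\chi_1$ runs over the real characters unramified outside $\det\cG$, and $P$ is a polynomial in the $p^{-s}$ with $p\mid\det\cG$.
\label{eisenstein}
\end{lemma}

\begin{proof}
Put $b_p(N)=|N|_p^{-r}\delta_p(N)/(1-\chi(p)p^{-r-1})$. By \eqref{siegel}, $\fm_\cG(N)$ is a constant times $\prod_pb_p(N)$. This also holds for $r=0$. In that case vectors have trivial stabilizer in $SO_2$, so the mass is proportional to the product over $p$ of the numbers of $SO(L_p)$-orbits on vectors of norm $N$.

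For $p\nmid\det\cG$ and $p^a\,\|\,N$, we have the standard value $b_p(N)=\sum_{i=0}^a\chi(p)^ip^{r(a-i)}$. For any $p$, the density $\delta_p$ is the Fourier transform of the Gauss integral $y\mapsto\int_{L_p}e^{2\pi i\{yQ(x)\}_p}dx$. By Weil's formula, this integral is a constant times $\chi_p(y)|y|_p^{-r-1}$ for large $|y|_p$. Hence for small $|N|_p$,
\begin{equation}
b_p(N)=C_1|N|_p^{-r}+C_2\chi_p(N),
\label{tail}
\end{equation}
except that the right side is $C_1+C_2\,\mathrm{ord}_pN$ when $r=0$ and $\chi_p=1$.

The function $b_p$ is invariant under squares of units. Decompose it under the quadratic characters of $\Z_p^\times$, and choose one component for each $p\mid\det\cG$. Let $\chi_1$ be the real idele class character that restricts to the chosen characters and is unramified elsewhere. Since $\prod_p\chi_{1,p}(N)=1$ for $N>0$, we may multiply the $p$th factor by $\chi_{1,p}(N)$. It then depends only on $\mathrm{ord}_pN$. The resulting Euler factor is that of $L(s-r,\chi_1)L(s,\chi\chi_1)$ when $p\nmid\det\cG$. By \eqref{tail}, it is a polynomial multiple of that factor otherwise.
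\end{proof}

\begin{proof}[Proof of Proposition \ref{geometric}]
First take $M=G$. By Lemmas \ref{glue} and \ref{eisenstein}, $\sum_NT_\fc(f_N)N^{-s}$ is a sum of terms
\begin{equation}
\frac{P(s)}{\zeta(2s)^n}\cdot\frac{L(s-r,\chi_1)}{\zeta(s)}\cdot\frac{L(s,\chi_2)}{\zeta(s)}.
\label{shape}
\end{equation}
For $\fc=1$ the genus is unimodular, so we obtain a constant times the series of $h_n$. The constant is the Euler characteristic at level one, which is $B_nA_n$ by Harder's formula \cite{Ha}.

For $\fc\ne1$ we have $r<n$. The last two factors of \eqref{shape} have total degree at most $\max\{r,1\}+1$, which is at most $n$ if $n\ge2$. If $n=1$, then $L$ is definite and its determinant divides $\det(1-\delta\mid L')\le4$. So the only forms are $x^2+y^2$ and $x^2+xy+y^2$, for which one of the two factors is $1$. In all cases the terms have the required form.

Now take a proper $M$. The traces of $f_M$ are the traces of $f$ on induced representations, and tempered traces determine orbital integrals \cite{Kaz}. By \eqref{induced}, we may therefore replace $\sum(f_N)_MN^{-s}$ by a tensor product. Its factor on $SO_{2n_0+1}$ is the series $\sum f_NN^{-s}$ of that group, or $1$ if $n_0=0$. Its factor on each $GL_k$ is
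\[
\zeta(2s)^{-k}\sum_Ne_{K_1(N)}N^{-2s},\qquad K_1(N)=\prod_p\Gamma_{\mathrm{ord}_pN}.
\]
For $k=1,2$, the mass of an elliptic torsion class $\gamma$ at level $K_1(N)$ is a constant times the number of primitive vectors of $(\Z/N\Z)^k$ fixed by $\gamma$. For $\gamma=1$ this produces the series of $\beta_k$. Otherwise it vanishes unless $N\mid\det(1-\gamma)$, so it produces a polynomial in $2^{-s}$ and $3^{-s}$.

Multiplying over the factors of $M$ gives $\zeta(2s)^{-n}$ times terms of total degree at most $a+2b+n_0=n$, each with $r\le n_0<n$. Only finitely many $(M,\fc)$ occur, and $w$ enters \eqref{lefschetz} only through $\Phi_M$.
\end{proof}

\section{Proof of Theorem \ref{main}}
\label{mainproof}

By \cite[Theorem 1.5.2]{Ar2}, the discrete spectrum of $G$ is a sum over formal parameters $\psi=\boxplus\,\Pi_i[d_i]$ with distinct summands. Here $\Pi_i$ is self-dual and cuspidal, symplectic if $d_i$ is odd and orthogonal if $d_i$ is even. A product $\otimes\pi_v$ of members of the local packets occurs exactly when $\prod_v\langle\cdot,\pi_v\rangle=\ep_\psi$ on $S_\psi$, and then it occurs once. The character $\ep_\psi$ is determined by the $d_i$ and the signs $\ep(\frac12,\Pi_i\times\Pi_j)$ with $d_i+d_j$ odd.

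Only parameters with infinitesimal character $\{\pm w_i/2\}$ contribute to $\cL$. Their $\Pi_i$ are regular algebraic up to twist, hence tempered at every place \cite{Car}. Write $\psi=\varphi\boxplus\psi_0$, where $\varphi$ collects the summands with $d_i=1$. By Lemma \ref{Apacket}(a), we may assume that $\psi_0$ is unramified at every prime. There are finitely many such $\psi_0$. The summands of $\varphi$ partition the remaining $w_i$ into blocks $w_B$.

Now use the hypothesis $w_n>1$. For a summand $\Pi_j[d_j]$ of $\psi_0$, zero does not occur in the infinitesimal character of $\Pi_j$, since otherwise $\frac12$ would occur in that of $\psi$. So $\Pi_j$ lives on some $GL_{2n_j}$. Its central character is quadratic and unramified at every prime, hence trivial. Its local parameters are therefore sums of $n_j$ pairs $\chi\oplus\chi^{-1}$ of unramified characters. This has two consequences.

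First, Lemma \ref{Apacket}(c) applies at every prime. The elements of $S_\psi$ supported on $\psi_0$ lie in the identity component of each local centralizer. So every contributing $\pi_p$ has trivial character on $S_\psi$.

Second, for a summand $\Pi_i$ of $\varphi$ we have $\ep(\frac12,\Pi_{i,p}\otimes\chi)\,\ep(\frac12,\Pi_{i,p}\otimes\chi^{-1})=1$. Hence $\ep(\frac12,\Pi_i\times\Pi_j)$ is archimedean, and $\ep_\psi$ depends only on $\psi_0$ and the partition.

Put $Z_w(s)=\sum g(N;w)N^{-s}$. We conclude that
\begin{equation}
\sum_N\cL(f_N;w)N^{-s}=\sum_{\psi_0,\{w_B\}}a(\psi_0,\{w_B\})\,\zeta(2s)^{-\sum_jn_j(d_j-1)}\prod_BZ_{w_B}(s).
\label{spectral}
\end{equation}
Here $a(\psi_0,\{w_B\})$ is the sum of $\EP(\pi_\infty)$ over the members of the archimedean packet whose character restricts to $\ep_\psi$. The term with $\psi_0$ empty and a single block is $B_nZ_w(s)$, since $S_\psi$ is then trivial.

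Every other term involves only blocks of rank less than $n$, all of whose entries exceed $1$. Since $n=\sum|B|+\sum n_jd_j$, such a term is a constant times
\[
\zeta(2s)^{-n}\cdot\zeta(2s)^{\sum n_j}\prod_B\big(\zeta(2s)^{|B|}Z_{w_B}(s)\big).
\]
By induction on $n$, the factors after the first have total degree at most $2\sum n_j+\sum|B|\le n$, and they involve only $r<n$. Proposition \ref{geometric} now gives the stated formula, with a finite set $D_n$ independent of $w$.

If all gaps $w_i-w_{i+1}$ are at least $4$, then $\psi_0$ is empty. The archimedean packets then consist of discrete series, whose characters on $S_\psi$ depend only on their Weyl chambers. So the constants in \eqref{spectral} depend only on the partition of the indices, and quasi-polynomiality follows by the same induction. Finally, all the functions of $N$ involved take rational values, so applying a $\Q$-linear projection $\C\to\Q$ makes the coefficients rational.\qed

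\section{The weights with $w_n=1$}
\label{converse}

Let $\cM$ be the span of the multiplicative functions, which is a ring under convolution. It contains the indicator function of each prime power, as a difference of two multiplicative functions, and so it contains every $h(N/d)$ above. Thus Theorem \ref{main} and \eqref{martin} prove one direction of Theorem \ref{iff}.

For the other direction we use the following test. If $F$ is a combination of $R$ multiplicative functions, then every matrix $(F(a_ib_j))$ with all $\gcd(a_i,b_j)=1$ has rank at most $R$.

Let $n\ge2$, let $w_n=1$, and put $w'=(w_1,\dots,w_{n-1})$. Write $g^\ep(N;w')$ for the sum of the root numbers of the representations $\Pi$ counted by $g(N;w')$. For $\psi=\Pi\boxplus1[2]$, the group $S_\psi$ has order $2$ and is generated by $s_\psi$, and $\ep_\psi(s_\psi)=\ep(\frac12,\Pi)$. Let $a_\pm$ be the sum of $\EP(\pi_\infty)$ over the members of the archimedean packet with $\langle s_\psi,\pi_\infty\rangle=\pm1$. Then
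\begin{equation}
a_+-a_-=\pm B_n\ne0.
\label{apm}
\end{equation}
Indeed, the left side is the value of $\EP$ on the stable character of $\psi_\infty$. The corresponding standard module of $GL_{2n}(\R)$ has two constituents, $\Pi_\infty\times1_{GL_2}$ and $\Pi_\infty\times D$, where $D$ is the discrete series of weight $2$. So the stable character is a properly induced character plus or minus the sum of the discrete series.

\begin{proof}[Proof of Theorem \ref{iff} for $n=2$]
In the local packet of $\Pi\boxplus1[2]$, only the member with trivial character is paramodular, and it has $\ell=t^{c(\Pi_p)}(1-t)$; see \cite{Sch} and \cite[Section 5.5]{RS}. By Lemma \ref{Apacket}(a), the other noncuspidal parameters that contribute are sums of two symplectic forms on $GL_2$, and $1[4]$, which gives the trivial representation. Their contributions lie in $\cM$, by \eqref{martin}. Proposition \ref{geometric} therefore gives
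\[
B_2\,g(\cdot\,;w)+\tfrac12(a_+-a_-)\,\mu*g^\ep(\cdot\,;w')\in\cM .
\]
By \eqref{apm}, it suffices to show that $g^\ep(\cdot\,;w')\notin\cM$.

The trace formula for the Fricke involution \cite{SZ,KMa} gives $\sum_{d^2\mid N}g^\ep(N/d^2;w')=\frac12h(-4N)$ for nonsquare $N\equiv1\pmod4$, where $h$ here denotes the class number. So for distinct odd primes $p$ and $q$ with $q\equiv1\pmod4$,
\[
g^\ep(qp^2;w')=\tfrac12h(-4q)\big(p-1-\big(\tfrac{-q}p\big)\big).
\]
Given distinct odd primes $p_1,\dots,p_R$, choose such primes $q_i$ with $(\frac{-q_i}{p_j})=1-2\delta_{ij}$. After scaling its rows, the matrix $(g^\ep(q_ip_j^2;w'))$ has entries $p_j-2+2\delta_{ij}$, so it is nonsingular. As $R$ is arbitrary, $g^\ep(\cdot\,;w')\notin\cM$.
\end{proof}

For $n\ge3$ we consider only squarefree $N$ with at most two prime factors. By Lemma \ref{Apacket}(a) and (b), a parameter $\varphi\boxplus\psi_0$ contributes at such a level only if $\psi_0$ has level one and the conductor of $\varphi$ divides $N$. Its contribution is then $O_w(1)$. Proposition \ref{geometric} and induction on the rank now show that, for \emph{every} weight $u$ of rank $k$,
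\begin{equation}
g(N;u)=B_k^{-1}\cL(f_N;u)+O(N^{k-1+\ep})\ll N^{k+\ep}.
\label{crude}
\end{equation}

\begin{lemma}
Let $k=n-1\ge2$. There are a constant $C\ne0$ and signs $\kappa_q$ such that, for $N=qq'$ with distinct primes $q,q'\equiv1\pmod8$ in $[x,2x]$,
\[
g^\ep(N;w')=C\kappa_q\kappa_{q'}N^{k-1/2}\bigg(\prod_{p>2}\Big(1+\Big(\frac{(-1)^kN}p\Big)p^{-k}\Big)+o(1)\bigg)\qquad(x\to\infty).
\]
\label{bias}
\end{lemma}

\begin{proof}
We apply \eqref{lefschetz} on $SO_{2k+1}$ to $u_Ne_{K(N)}$. At $p\nmid N$ the component of $u_N$ lies in $K_0$. At $p\mid N$, the element $\rho u_N$ stabilizes a unimodular lattice in which $z$ has norm $N$. So the spinor norm of $u_N$ has odd valuation, and twisting by the unramified quadratic character of $G(\Q_p)$ negates the trace of $u_N$ on $\pi^{K_1}$.

This trace is an integer, so it is constant in connected families of induced representations. It is therefore $0$ on the unramified principal series. The generic tempered representations of conductor exponent $1$ fall into two connected families, induced from unramified characters and one of the two unramified twists of the Steinberg representation of $SO_3$. The twist interchanges these families, and they have opposite root numbers. So on them the trace is $\kappa_p\,\ep(\frac12,\pi)$ for a sign $\kappa_p$.

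By \eqref{crude}, the parameters that are not cuspidal of conductor $N$ contribute $O(N^{k-1+\ep}+x^{k+\ep})$. Hence
\[
\cL(u_Ne_{K(N)};w')=\pm B_k\kappa_q\kappa_{q'}\,g^\ep(N;w')+O(N^{k-1+\ep}),
\]
with a sign depending only on $w'$.

The same local traces identify the constant term along a proper $M$. It is equivalent to $0$ if $n_0=0$. Otherwise it is equivalent, up to sign, to the unit element on the $GL$ factors times $u_Ne_{K(N)}$ on $SO_{2n_0+1}$. So Lemma \ref{glue} applies to every term of \eqref{lefschetz}. By \eqref{siegel}, the genera of rank at most $2k-1$ contribute $O(N^{k-3/2+\ep})$.

Rank $2k+1$ occurs only for $M=G$ and $\gamma=\mathrm{diag}(-1,\dots,-1,1)$. There $L'$ carries the form $\pm x^2$, and ellipticity selects the single genus of $(-1)^kx^2+\sum_{i\le k}x_iy_i$. Its mass is nonzero, since $SO(v^\perp)$ has a compact maximal torus. Its density is $1+(\frac{(-1)^kN}p)p^{-k}$ at $p\nmid2N$, is $1+o(1)$ at $p\mid N$, and is a positive constant at $2$. Finally, by Weyl's character formula, $\tr(\gamma\mid V_{w'})$ is a nonzero multiple of $\prod_{i<j\le k}(w_i^2-w_j^2)$.
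\end{proof}

\begin{proof}[Proof of Theorem \ref{iff} for $n\ge3$]
Take $N$ as in Lemma \ref{bias}. We sort the noncuspidal parameters contributing to $\cL(f_N;w)$ into three kinds.

Those with $\psi_0$ empty contribute multiples of convolutions of functions $g(\cdot\,;w_B)$. Every factor lies in $\cM$, except possibly the one whose block contains $1$, and that only when the block has rank at least $2$. In that case the other blocks have rank at most $n-2$. So by \eqref{crude} and Proposition \ref{geometric}, each convolution is an element of $\cM$ plus $O(N^{n-2+\ep})$.

By Lemma \ref{Apacket}(b), the parameters $\Pi\boxplus1[2]$ with $\Pi$ cuspidal of conductor $N$ contribute
\[
\tfrac12(a_++a_-)\,g(N;w')+\tfrac12(a_+-a_-)\,g^\ep(N;w'),
\]
and $g(\cdot\,;w')\in\cM$ by Theorem \ref{main}.

By \eqref{crude}, all remaining parameters contribute $O(N^{n-2+\ep}+x^{n-1+\ep})=O(N^{n-2+\ep})$.

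In view of \eqref{apm}, there are thus $F\in\cM$ and $a\ne0$ with
\begin{equation}
g(N;w)-F(N)=a\,g^\ep(N;w')+O(N^{n-2+\ep}).
\label{remainder}
\end{equation}
The error is smaller than the order $N^{n-3/2}$ given by Lemma \ref{bias}.

With $k=n-1$, the function $H(y)=\prod_{p>2}\big(1+(\frac{-1}p)^ky_p\,p^{-k}\big)$ is continuous on the compact group $\prod_{p>2}\{\pm1\}$. It has infinitely many nonzero Fourier coefficients, so its translates span an infinite-dimensional space. For any $R$, we can therefore find points $y^{(i)},z^{(j)}$ $(1\le i,j\le R)$ with $\det H(y^{(i)}z^{(j)})\ne0$.

By the prime number theorem for progressions, there are distinct primes $q_i,q_j'\equiv1\pmod8$ in $[x,2x]$ whose sequences of Legendre symbols tend to these points as $x\to\infty$. Lemma \ref{bias} and \eqref{remainder} show that the matrix with entries $g(q_iq_j';w)-F(q_iq_j')$ tends to $(H(y^{(i)}z^{(j)}))$ once its rows and columns are scaled. So it has rank $R$ for large $x$. Since $R$ is arbitrary, $g(\cdot\,;w)\notin\cM$.
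\end{proof}

\section{Average orders}
\label{averagesection}

\begin{proof}[Proof of Corollary \ref{average}]
For $n\ge2$, each convolution factor of an element of $\cF_n$ is $O(N^{n-1+\ep})$. The same bound then holds for the element itself, and the first assertion follows from Theorem \ref{main}.

The function $h_n$ is the convolution of $N^n$ with $\mu*\mu_n$. The Dirichlet series $\zeta(s)^{-1}\zeta(2s)^{-n}$ of the latter converges absolutely at $s=n+1$. By dominated convergence,
\[
\sum_{N\le x}h_n(N)=\sum_{d\le x}(\mu*\mu_n)(d)\sum_{m\le x/d}m^n\sim\frac{x^{n+1}}{(n+1)\,\zeta(n+1)\,\zeta(2n+2)^n},
\]
which gives the average order.
\end{proof}

\end{document}
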